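\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Flame greedoids without cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A digraph with root $r$ is a flame if every other vertex $v$ can be reached from $r$ by as many edge-disjoint paths as $v$ has ingoing edges. Jo\'o proved that the flames in a rooted digraph form a greedoid whose bases preserve all local edge-connectivities from the root. We give a short proof of this from the definitions, using neither Menger's theorem nor submodularity. It follows a single trail in the symmetric difference of two flows. The same idea also shortens the proof of the fractional version of Lov\'asz' flame theorem.
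\end{abstract}

\maketitle

\section{Introduction}

How many edges of a rooted digraph are needed to retain its connectivity from the root? Let $D=(V,E)$ be a finite digraph with $r\in V$. For $v\in V-r$, write $\lambda_D(v)$ for the largest number of edge-disjoint $r\rightarrow v$ paths and $\varrho_D(v)$ for the in-degree of $v$. We always have $\lambda_D(v)\leq\varrho_D(v)$, and $D$ is called an \emph{$r$-flame} if equality holds for all $v\in V-r$. A subdigraph that retains all the values $\lambda_D(v)$ thus has at least $\sum_{v\in V-r}\lambda_D(v)$ edges. Lov\'asz \cite{lovasz} showed that this many are enough, in other words, that some flame in $D$ retains these values. Calvillo-Vives \cite{calvillo}, to whom the name is due, found this independently. Jo\'o strengthened the result as follows.

\begin{thm}[Jo\'o, Theorem 1.2 of \cite{joo}]\label{main}
For every digraph $D=(V,E)$ and $r\in V$, the edge sets of the $r$-flames $F\subseteq D$ form a greedoid on $E$. Moreover, if the edge set of $F$ is $\subseteq$-maximal among these, then $\lambda_F(v)=\lambda_D(v)$ for every $v\in V-r$.
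\end{thm}

The difficulty is to find an edge that can be added to a given flame, and the earlier proofs look for it in an extremal minimum cut. In \cite{joo}, Menger's theorem and the submodularity of the in-degree function provide a largest vertex set $M_u$ that defines a minimum cut between $r$ and $u$. A second use of Menger's theorem and a splicing of two path systems then show that any new edge entering $M_u$ can be added. The simplest earlier proof that we know is due to Szeszl\'er \cite[Lemmas 1 and 3, Theorem 2]{szeszler}. He starts from the same sets, proves by submodularity that $v\in M_u$ implies $M_v\subseteq M_u$, and returns from cuts to paths by Menger's theorem. The work of Jo\'o and Tao \cite{jootao} and of Jank\'o and Jo\'o \cite{jankojoo} on infinite flames also rests on analogues of the sets $M_u$.

We show that the passage from paths to cuts and back can be left out altogether. We take a flow that is too large to fit into the flame but has as few edges outside of it as possible. These edges lie on no cycle of the residual digraph, so one of them comes last, and this one can be added. No minimax theorem is used or reproved, and there is no uncrossing. The only counting needed is Euler's remark on where a trail can get stuck.

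The reduction of Theorem \ref{main} to a statement about one edge is taken from \cite{joo}. Changing a flow along a trail \cite{ford}, cancelling a cycle to lower its cost \cite{klein} and comparing two flows through their difference are standard devices. What we believe to be new is the choice of the edge and the resulting proof of Lemma \ref{key}. The proof of Theorem \ref{main} is contained in Sections \ref{sec:notation} and \ref{sec:greedoid}. In Section \ref{sec:fractional}, which is not needed for it, we treat the fractional theorem of \cite{joo} in the same way.

\section{Notation}\label{sec:notation}

A family $\mathcal F\subseteq 2^E$ is a \emph{greedoid} if $\varnothing\in\mathcal F$ and for all $F,F'\in\mathcal F$ with $|F|<|F'|$ there is an $e\in F'\setminus F$ with $F+e\in\mathcal F$. Digraphs are finite and loopless, and they may have parallel edges. We fix $D$ and $r$ and identify $S\subseteq E$ with the subdigraph $(V,S)$. As in \cite{joo}, no edge enters $r$.\footnote{This is no restriction. Edges entering $r$ affect neither $\lambda(v)$ nor $\varrho(v)$ for $v\neq r$, so they can be added to and deleted from flames freely. If $F'\setminus F$ contains such an edge, then it augments $F$. Otherwise, deleting all of them from $F$ and $F'$ preserves $|F|<|F'|$.} Walks, paths and cycles are directed, and a \emph{trail} is a walk that repeats no edge. An edge keeps its name when it is reversed, and $\sd$ denotes the symmetric difference of edge sets.

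The \emph{excess} $\partial_S(w)$ of a vertex $w$ in a digraph $S$ is its in-degree minus its out-degree. For $v\in V-r$, a set $S\subseteq E$ is a \emph{$v$-flow of amount $k\geq0$} if $\partial_S(v)=k$ and $\partial_S$ vanishes outside $\{r,v\}$. We use three familiar observations.

\begin{enumerate}
\item[(A)] \emph{A trail that cannot be continued ends where it started or at a vertex of positive excess.} Indeed, if it ends at a vertex $w$ other than its start, then it has used all edges leaving $w$ and has entered $w$ once more than it has left it.

\item[(B)] \emph{$\lambda_H(v)$ is the largest amount of a $v$-flow in $H$.} The union of $k$ edge-disjoint $r\rightarrow v$ paths is a $v$-flow of amount $k$. Conversely, a $v$-flow of amount $k>0$ contains an $r\rightarrow v$ path by (A), and deleting this path leaves a $v$-flow of amount $k-1$.

\item[(C)] \emph{Let $S$ be a $v$-flow, and let $W$ be a trail in the digraph obtained from $D$ by reversing $S$. If $W$ is a cycle, then $S\sd W$ is a $v$-flow of the same amount. If $W$ leads from $r$ to $v$, then $S\sd W$ is a $v$-flow whose amount is larger by one.} Indeed, a step of $W$ from $x$ to $y$ either adds an edge $xy$ or deletes an edge $yx$, and both move one unit of excess from $x$ to $y$.
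\end{enumerate}

\section{The flame greedoid}\label{sec:greedoid}

Everything follows from the next lemma, which is the numerical form of \cite[Lemma~3.1]{joo}.

\begin{lem}\label{key}
Let $H,K\subseteq E$ with $\lambda_H(u)<\lambda_K(u)$ for some $u\in V-r$. Then there is an edge $e\in K\setminus H$ whose head $v$ satisfies $\lambda_{H+e}(v)>\lambda_H(v)$.
\end{lem}

\begin{proof}
Among the $u$-flows $S\subseteq H\cup K$ of amount larger than $\lambda_H(u)$, choose one for which $N:=S\setminus H$ is smallest. By (B), it exists and $N\neq\varnothing$. Let $G$ arise from $H\cup S$ by reversing $S$. No cycle $C$ of $G$ meets $N$, since by (C) we could replace $S$ by $S\sd C$, and thereby $N$ by $N\setminus C$. So no walk in $G$ repeats an edge of $N$. Take a walk with the most edges from $N$, and let $e$ be the last of them. Then
\begin{equation}\label{last}
\text{no walk in $G$ uses an edge of $N$ after it has used $e$.}\tag{$*$}
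\end{equation}

Let $v$ be the head of $e$ in $D$, so that $e$ leaves $v$ in $G$, and let $P\subseteq H$ be a $v$-flow of amount $\lambda_H(v)$. The subdigraph of $G$ with edge set $P\sd S$ contains $e$. Its excess is $\partial_P-\partial_S$, which can be positive only at $r$ and $v$. In this subdigraph, start a trail $T$ with $e$ and continue it as long as possible. By \eqref{last}, we have $T-e\subseteq H$, and $T$ never returns to $v$, since from there one could use $e$ again. Hence $T$ ends at $r$ by (A).

Read from $r$ to $v$, the trail $T$ traverses its edges in $P$ against their direction in $D$ and its other edges along it. By (C), the set $P\sd T\subseteq H+e$ is a $v$-flow of amount $\lambda_H(v)+1$, and (B) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the set $H$ in Lemma \ref{key} is a flame, then so is $H+e$. Indeed, adding $e$ lowers no connectivity and raises only the in-degree of $v$, where $\lambda_{H+e}(v)\geq\lambda_H(v)+1=\varrho_{H+e}(v)$.

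The empty set is a flame. If $F$ and $F'$ are flames with $|F|<|F'|$, then $\lambda_F(u)=\varrho_F(u)<\varrho_{F'}(u)=\lambda_{F'}(u)$ for some $u\in V-r$. The lemma with $H=F$ and $K=F'$ gives an $e\in F'\setminus F$ such that $F+e$ is a flame. Finally, if $F$ is a flame with $\lambda_F(u)<\lambda_D(u)$ for some $u$, then the lemma with $H=F$ and $K=E$ shows that $F$ is not maximal.
\end{proof}

\section{The fractional version and its algorithm}\label{sec:fractional}

For $x\in\mathbb R_+^E$, define $\varrho_x$, $\partial_x$, $v$-flows and their amounts as before, counting each edge $e$ with weight $x(e)$. For $c\in\mathbb R_+^E$, let $\lambda_c(v)$ be the largest amount of a $v$-flow $x\leq c$. In this section we use the classical fact that a $v$-flow $x\leq c$ of this amount which vanishes on the edges leaving $v$, and which is integral if $c$ is, can be found in strongly polynomial time \cite{edmondskarp}.

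\begin{thm}[Jo\'o, Theorem 4.1 of \cite{joo}]\label{fractional}
Given $c\in\mathbb R_+^E$, one can find in strongly polynomial time an $f\in\mathbb R_+^E$ with $f\leq c$, integral if $c$ is, such that $\lambda_c(v)=\lambda_f(v)=\varrho_f(v)$ for all $v\in V-r$.
\end{thm}

We keep the algorithm of \cite{joo}. Its correctness depends on the following statement \cite[Lemma 4.3]{joo}, which is derived there from a fractional version of the argument with minimum cuts. Comparing two flows proves it directly.

\begin{lem}\label{trim}
Let $z\leq c$ be a $v$-flow of amount $\lambda_c(v)$. Let $c'$ agree with $z$ on the edges entering $v$ and with $c$ elsewhere. Then $\lambda_{c'}(u)=\lambda_c(u)$ for all $u\in V-r$.
\end{lem}

\begin{proof}
By compactness, among the $u$-flows $s\leq c$ of amount $\lambda_c(u)$ there is one that minimizes $\|s-z\|_1$. It suffices to show that $s\leq c'$. Let $G$ consist of the edges with $z(e)>s(e)$ and the reverses of the edges with $z(e)<s(e)$. Then $G$ is acyclic, since along a cycle we could move $s$ towards $z$ by a small $\varepsilon>0$ without changing any excess. With the weights $|z-s|$, the excess of $G$ is $\partial_z-\partial_s$, which can be positive only at $r$ and $v$.

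Suppose that $s(e)>z(e)$ for an edge $e$ entering $v$. Then $e$ leaves $v$ in $G$, and a longest path starting with $e$ ends at a sink of $G$ other than $v$. This sink has positive excess, so it is $r$. Moving $z$ towards $s$ by a small $\varepsilon>0$ along the path yields a $v$-flow below $c$ of amount $\lambda_c(v)+\varepsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fractional}]
For each $v\in V-r$ in turn, compute a largest $v$-flow $z$ under the current capacities as described above, and lower the capacities of the edges entering $v$ to their values in $z$. This preserves integrality and, by Lemma \ref{trim}, all connectivities. After its turn, the weighted in-degree of $v$ is $\varrho_z(v)=\lambda_c(v)$, and later steps do not change it. So the final vector is a suitable $f$, and it is obtained by $|V|-1$ flow computations.
\end{proof}

\section{Outlook}

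Jo\'o and Tao \cite{jootao} conjectured that every flame in an infinite rooted digraph extends to one that preserves the connectivities from the root in a structural sense. The proof of Lemma \ref{key} does not apply in that setting: it compares amounts of flows, and it needs finiteness to choose $S$ and $e$ and to make $T$ stop.

\begin{quest}
Is there a substitute for the choice of $S$ and $e$ that finds an edge extending a given flame in an infinite digraph?
\end{quest}

\end{document}
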